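\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathsf d}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Boojums under planar degenerate anchoring]
{Boojums under Planar Degenerate Anchoring:\\ a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article has two purposes. The first is a short proof of the theorem of Tai and Yu
on the large-body limit of Landau--de Gennes minimizers with planar degenerate anchoring,
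including the classification of the tangent maps at boojums. A moving frame and two
elementary comparison maps replace their reflection and extension constructions, and one
closed-form inequality excludes all degrees above one. The second purpose is to correct
one clause of that theorem, which asserts that the number of interior singularities is
even. We prove an exact formula for the parity of this number, and we construct a smooth
ball-like domain on which it is odd. Every other assertion of the theorem is proved as
stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Landau--de Gennes (LdG) theory, a nematic liquid crystal is described by a field of
symmetric traceless matrices. In a large body this field is nearly uniaxial, and its
director is a harmonic map into the sphere. If the wall of a droplet forces the director
to be tangent to it, point defects must appear on the wall. They are called boojums.

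\subsection{Motivation and earlier work}
The topology of boojums was studied by Volovik--Lavrentovich \cite{VL83}, and the surface
energy used below is due to Fournier--Galatola \cite{FG05}. For minimizing harmonic maps,
the regularity theory in the interior and at a Dirichlet boundary goes back to
Schoen--Uhlenbeck \cite{SU82,SU83}. Brezis--Coron--Lieb \cite{BCL86} classified the
interior tangent maps from $\R^3$ to $\Sp$. Free boundaries were treated by Hardt--Lin
\cite{HL89} and Duzaar--Steffen \cite{DS89}, and constraints that vary along the boundary
by Scheven \cite{S06} and Day--Zarnescu \cite{DZ16}. For the tangential problem in a round
ball, Bronsard--Colinet--Stantejsky \cite{BCS25} showed that the singular set is finite.

The closest work is that of Tai--Yu \cite{TY26}, whose main theorem is our subject. They
treat general domains and determine the tangent maps at boojums. Their proof builds a
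nonlinear reflection, adapts the Schoen--Uhlenbeck extension lemma to a varying
constraint, and excludes degree two by a case analysis that ends with the numerical value
of an integral. Degree two also needs separate treatment in the related classifications of
Millot--Pegon \cite{MP19} and Gianocca--Guerra--Ziener \cite{GGZ26}.

\subsection{Setting and main results}
Let $\Omega\subset\R^3$ be a bounded, smooth, simply connected domain whose boundary is
diffeomorphic to $\Sp$, and let $n$ be its inner unit normal. Write $\mathcal S_0$ for the
symmetric traceless $3\times3$ matrices. For $Q\in H^1(\Omega;\mathcal S_0)$ and $L>0$, put
\[
\mathcal E_L(Q):=\int_\Omega\Big(\frac12|\nabla Q|^2+\frac1{L^2}f_B(Q)\Big)
+\frac1L\int_{\p\Omega}f_S(Q).
\]
Here $f_B$ is $\frac a2\operatorname{tr}Q^2-\frac b3\operatorname{tr}Q^3
+\frac c4(\operatorname{tr}Q^2)^2$ minus its minimum over $\mathcal S_0$, and
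\[
f_S(Q):=s_1\big|\big(Q+\tfrac{s_0}3\mathbf I\big)n\big|^2
+s_2\Big(\big|Q+\tfrac{s_0}3\mathbf I\big|^2-s_0^2\Big)^2,
\qquad s_0:=\frac{b+\sqrt{b^2-24ac}}{4c}.
\]
The limit problem is to minimize $E(u):=\int_\Omega|\nabla u|^2$ over
\[
H^1_T(\Omega):=\{u\in H^1(\Omega;\Sp): u\cdot n=0\text{ on }\p\Omega\}.
\]
A \emph{singularity} of $u$ is a point of $\overline\Omega$ in no neighborhood of which $u$
is continuous. A \emph{boojum} is a singularity on $\p\Omega$. (At the other points a
minimizer is smooth by the usual elliptic bootstrap. As in \cite{TY26}, we do not repeat
that argument.)

\begin{thm}\label{main}
Let $b,c,s_1,s_2>0$ and $b^2>27ac$.
\begin{itemize}
\item[(1)] For each $L>0$, the energy $\mathcal E_L$ has a minimizer $Q_L$ in
$H^1(\Omega;\mathcal S_0)$.
\item[(2)] As $L\to0^+$, a subsequence of $Q_L$ converges strongly in $H^1$ to
$s_0(u^*\otimes u^*-\frac13\mathbf I)$, where $u^*$ minimizes $E$ over $H^1_T(\Omega)$.
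\item[(3)] Every minimizer $u^*$ of $E$ over $H^1_T(\Omega)$ has finitely many
singularities in $\overline\Omega$. The number of boojums is even and positive. If $N$
is the number of interior singularities and $N_{\rm in}$ is the number of inward
boojums, defined in {\rm(4)}, then
\begin{equation}\label{parity}
N\equiv N_{\rm in}+1\pmod 2.
\end{equation}
\item[(4)] Let $z_*$ be a boojum, and choose axes with $n(z_*)=e_3$. There is a
diffeomorphism $\varphi$ from a neighborhood of $z_*$ in $\overline\Omega$ onto an upper
half ball, with $\varphi(z_*)=0$, such that $u^*\circ\varphi^{-1}$ has tangent maps at $0$
and each of them is $\pm x/|x|$ up to a rotation about the $x_3$-axis. In particular,
their even-even-odd extensions have degree $\pm1$. The sign is the same for all these
tangent maps. We call $z_*$ \emph{inward} if it is $+$, and \emph{outward} otherwise.
\end{itemize}
\end{thm}

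This is \cite[Theorem 1.1]{TY26} with one change. In place of \eqref{parity}, that theorem
states that $N$ is even; the paper gives no separate argument for this clause. We do not
prove the clause, because it is false.

\begin{thm}\label{counter}
There is a smooth domain, diffeomorphic to a ball, on which a minimizer of $E$ over
$H^1_T$ has an odd number of interior singularities.
\end{thm}

By \eqref{parity}, the clause does hold for the bipolar configuration, which has one inward
and one outward boojum. Theorem \ref{counter} is proved in the appendix and plays no role
in the proof of Theorem \ref{main}.

\subsection{Challenges and main ideas}
We describe how the three main difficulties are handled and where the ideas come from.

\smallskip\noindent\emph{Challenge 1: the constraint varies along the boundary.}
We write $u$ in a frame whose third vector is the normal. The constraint becomes $v_3=0$,
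and the energy changes by lower-order terms. From then on we only compare energies of maps
with a mirror symmetry. Position-dependent corrections of the constraint also appear in
\cite{DZ16,BCS25}.

\smallskip\noindent\emph{Challenge 2: comparison maps.}
We use only homogeneous and harmonic extensions, and both respect the mirror symmetry. On a
two-sphere $H^1$ embeds in BMO, so the harmonic extension of a trace with small energy
stays close to $\Sp$, as in Brezis--Nirenberg \cite{BN96}. Partial regularity then follows
from a differential inequality of a classical type; compare \cite{DLS11}. For compactness
we use the defect measure, as in \cite{L99}. Almost every sphere meets the concentration
set in finitely many points, and we cut these points out.

\smallskip\noindent\emph{Challenge 3: the degree.}
The comparison along conformal dilations and the balancing condition come from
\cite{BCL86}. Averaging over the equator, and combining the balancing condition with the
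involution of a quadratic map, come from \cite{TY26}. Our addition is to follow the
dilation to both of its ends. This gives the inequality \eqref{key}, in which the integrals
we need are elementary. It yields $d\le\pi^2/4<3$ in general, and $d\le\pi^3/16<2$ if the
degree $d$ were two.

\subsection{Notation and quoted results}
\begin{itemize}
\item[(1)] We write $\widehat x=x/|x|$, $x'=(x_1,x_2)$, $x^\star=(x_1,x_2,-x_3)$ and
$P=\{x_3=0\}$. The ball $B_r=B_r(0)$ has upper half $B_r^+$. The distance to $\p\Omega$ is
$\dd$.
\item[(2)] A map is \emph{symmetric} if $v(x^\star)=v(x)^\star$. By reflection, the symmetric
$H^1$ maps on $B_r$ correspond to the $H^1$ maps on $B_r^+$ with $v_3=0$ on $P$.
\item[(3)] We set $E(v;U)=\int_U|\nabla v|^2$ and $\theta_v(y,r)=r^{-1}E(v;B_r(y))$. On a
sphere, $\p_r$ and $\nabla_T$ are the radial and tangential derivatives. The homogeneous
extension of $v|_{\p B_r}$ to $B_r$ has energy $r\int_{\p B_r}|\nabla_Tv|^2$.
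\end{itemize}
Apart from textbook material, Theorem \ref{main} uses the following facts.
\begin{itemize}
\item[(F1)] If $b^2>27ac$, then $f_B$ vanishes exactly at the matrices
$Q_u:=s_0(u\otimes u-\frac13\mathbf I)$ with $u\in\Sp$ \cite{M10}. On a smooth simply
connected domain, every $H^1$ field of such matrices equals $Q_u$ for some
$u\in H^1(\Omega;\Sp)$ \cite[Theorem 2]{BZ11}.
\item[(F2)] An energy minimizing map from an open subset of $\R^3$ to $\Sp$ is smooth
outside a discrete set \cite{SU82}, and has degree $\pm1$ around each singularity
\cite{BCL86}. The second statement is used only for \eqref{parity}.
\item[(F3)] A continuous weakly harmonic map $\omega:\Sp\to\Sp$ is smooth, is holomorphic
or antiholomorphic, and has energy $8\pi|\deg\omega|$; see \cite{EW76,BCL86}.
\end{itemize}

\section{Minimizers of $\mathcal E_L$ and their strong limit}

We first check that the limit problem has a competitor. The averaging device is that of
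\cite{HL87}.

\begin{lem}\label{nonempty}
The class $H^1_T(\Omega)$ is not empty.
\end{lem}
\begin{proof}
Let $m=(1-\dd/\dd_0)_+\nabla\dd$ with $\dd_0>0$ small. For $p\in\Sp$, the Lipschitz field
$X_p=p-(p\cdot m)m$ is tangent to $\p\Omega$ and equals $p$ where $\dd\ge\dd_0$. Where
$\dd<\dd_0$, put $t=p\cdot\nabla\dd$ and $\beta=1-|m|^2\ge\dd/\dd_0$. Then
\[
|X_p|^2=1-t^2+\beta^2t^2\ge\max\{1-t^2,\beta^2\}\ge(1-t^2)^{3/4}\beta^{1/2}.
\]
Hence $\int_{\Sp}\int_\Omega|X_p|^{-2}\,dx\,dp<\infty$. For almost every $p$ we also have
$X_p\ne0$ almost everywhere on $\p\Omega$. So $\widehat{X_p}\in H^1_T(\Omega)$ for almost
every $p$.
\end{proof}

\begin{proof}[Proof of Items (1) and (2)]
We have $f_B,f_S\ge0$ and $f_B(Q)\ge|Q|^2-C$. Thus a minimizing sequence is bounded in
$H^1$. A subsequence converges weakly in $H^1$, and almost everywhere in $\Omega$ and on
$\p\Omega$. Fatou's lemma gives (1).

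For $u\in H^1(\Omega;\Sp)$ we have $|\nabla Q_u|^2=2s_0^2|\nabla u|^2$ and
$f_S(Q_u)=s_1s_0^2(u\cdot n)^2$. Therefore $\mathcal E_L(Q_L)\le s_0^2E(u)$ for every
$u\in H^1_T(\Omega)$. By Lemma \ref{nonempty}, a subsequence of $Q_L$ has a weak limit
$Q^*$ in $H^1$, and Fatou's lemma gives $f_B(Q^*)=0$ and $f_S(Q^*)=0$. By (F1),
$Q^*=Q_{u^*}$ with $u^*\in H^1_T(\Omega)$. For every $u\in H^1_T(\Omega)$,
\[
2s_0^2E(u^*)\le\liminf\int_\Omega|\nabla Q_L|^2\le\limsup\int_\Omega|\nabla Q_L|^2
\le2s_0^2E(u).
\]
So $u^*$ is a minimizer, and the choice $u=u^*$ shows that the convergence is strong.
\end{proof}

\section{Boundary flattening and the associated frame}\label{flat}

Call a ball \emph{admissible} if it is centered on $P$ or disjoint from $P$.

\begin{defn}
A symmetric map $v\in H^1(B_1;\Sp)$ is a \emph{$\kappa$-minimizer} if
\begin{equation}\label{almost}
E(v;B)\le\big(1+\kappa\sqrt{|y|+r}\,\big)E(w;B)+\kappa r^{3/2}
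\end{equation}
for every admissible ball $B=B_r(y)\Subset B_1$ and every $w\in H^1(B;\Sp)$ with $w=v$ on
$\p B$, where $w$ is required to be symmetric if $y\in P$.
\end{defn}

If $v$ is a $\kappa$-minimizer and $0<\lambda\le1$, then $v(\lambda\,\cdot)$ is a
$\kappa\sqrt\lambda$-minimizer.

Let $\Phi$ be a $C^1$ diffeomorphism from $\overline{B_1^+}$ onto a neighborhood of
$z\in\p\Omega$ in $\overline\Omega$, with $\Phi(0)=z$ and with the flat part mapped into
$\p\Omega$. Let $R:\overline{B_1^+}\to\mathrm{SO}(3)$ be a Lipschitz frame with
$Re_3=n\circ\Phi$ on the flat part. Assume that, for some $\lambda>0$, some orthogonal
matrix $O$ and some $K\le\frac1{10}$,
\begin{equation}\label{chart}
|\lambda^{-1}D\Phi(y)-O|\le K\sqrt{|y|},\qquad
\int_{B_r(y)\cap B_1^+}|\nabla R|^2\le K^2r^2\qquad\text{for all }y,r.
\end{equation}
For $u\in H^1_T(\Omega)$, the map $v=R^\top(u\circ\Phi)$ has $v_3=0$ on $P$. We extend it
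symmetrically to $B_1$ and call it the \emph{representative} of $u$ at $z$.

\begin{lem}[\bf Almost minimality]\label{gauge}
If $u$ minimizes $E$ over $H^1_T(\Omega)$, then $v$ is a $CK$-minimizer, where $C$ is
universal.
\end{lem}
\begin{proof}
Let $B$ and $w$ be as in the definition. By symmetry we may assume that $U=B\cap B_1^+$ is
not empty. Replacing $u$ by $(Rw)\circ\Phi^{-1}$ on $\Phi(U)$ gives a map in
$H^1_T(\Omega)$. So minimality and a change of variables give
\[
\|\nabla(Rv)\|_{L^2(U)}\le\big(1+CK\sqrt{|y|+r}\,\big)\|\nabla(Rw)\|_{L^2(U)}.
\]
Removing $R$ changes each norm by at most $Kr$. Now square, using
$(\alpha+\beta)^2\le(1+t)\alpha^2+(1+t^{-1})\beta^2$ with $t=K\sqrt r$.
\end{proof}

In suitable axes, $z=0$ and $\Omega$ is locally $\{x_3>h(x')\}$ with $h(0)=0$ and
$\nabla h(0)=0$. We take $\Phi(y)=\lambda y+h(\lambda y')e_3$, and let $R$ be the
composition with $\Phi$ of a smooth frame that equals $\mathbf I$ at $z$. Then
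\eqref{chart} holds with $K=O(\lambda)$. Thus $\kappa$ is as small as we wish.

\section{Energy monotonicity and partial regularity}

\begin{lem}[\bf Monotonicity]\label{mono}
Let $v$ be a $\kappa$-minimizer and $M_v(r):=\e^{2\kappa\sqrt r}\,(1+\theta_v(0,r))$. Then
\[
\int_{B_r\setminus B_s}\frac{|\p_rv|^2}{|x|}\le M_v(r)-M_v(s)\qquad\text{for }0<s<r<1.
\]
\end{lem}
\begin{proof}
Write $E(r)=E(v;B_r)$, $\theta(r)=E(r)/r$ and $D(r)=\int_{\p B_r}|\p_rv|^2$. For almost
every $r$, comparison with the homogeneous extension gives
$E\le(1+\kappa\sqrt r)\,r(E'-D)+\kappa r^{3/2}$. Hence
$\theta'\ge D/r-\kappa r^{-1/2}(1+\theta)$, and so $M_v'\ge D/r$.
\end{proof}

\begin{lem}[\bf Partial regularity]\label{reg}
There are universal constants $\varepsilon_0,C>0$ with the following property. If $v$ is a
$\kappa$-minimizer, $B_r(x)\subset B_1$ and $\eta:=\theta_v(x,r)+\kappa\le\varepsilon_0$,
then
\[
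|v(y)-v(\tilde y)|^2\le C\eta\,\big(|y-\tilde y|/r\big)^{1/4}
\qquad\text{for }y,\tilde y\in B_{r/4}(x).
\]
\end{lem}
\begin{proof}
\step{Step 1. Harmonic extension.}
Let $h$ be the harmonic extension to $B_s$ of $\psi\in H^1(\p B_s;\Sp)$, and put
$T=\int_{\p B_s}|\nabla_T\psi|^2$. We claim that
\begin{equation}\label{harm}
E(h;B_s)\le\tfrac s2\,T,\qquad |h|^2\ge1-C_0T,
\end{equation}
with $C_0$ universal. By scaling, let $s=1$. A spherical harmonic of order $l$ enters the
two energies with weights $l$ and $l(l+1)$, which gives the first bound.

For the second, fix $x\in B_1\setminus\{0\}$ and let
$D_j=\Sp\cap B_{2^j(1-|x|)}(\widehat x)$ for $j\ge0$. Let $\bar\psi$ be the mean of $\psi$
on $D_0$. By Poincar\'e's inequality in dimension two, the mean square oscillation of
$\psi$ on each $D_j$ is at most $CT$. Hence $\fint_{D_j}|\psi-\bar\psi|^2\le C(j+1)^2T$. The
Poisson kernel $\mathcal P(x,\cdot)$ is at most $C\sum_j2^{-j}|D_j|^{-1}\mathbf 1_{D_j}$.
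Since $|\psi|=1$,
\[
1-|h(x)|^2=\int\mathcal P(x,\cdot)\,|\psi-h(x)|^2
\le\int\mathcal P(x,\cdot)\,|\psi-\bar\psi|^2\le C_0T.
\]

\step{Step 2. Decay on admissible balls.}
Fix $\varepsilon_1>0$ with $1+\varepsilon_1\le\frac85(1-2C_0\varepsilon_1)$. We claim that,
if $B_\rho(y)\subset B_1$ is admissible and $\theta_v(y,\rho)+5\kappa\le\varepsilon_1$, then
\begin{equation}\label{decay}
\theta_v(y,s)\le(s/\rho)^{1/4}\big(\theta_v(y,\rho)+5\kappa\sqrt\rho\,\big)
\qquad\text{for }s\le\rho.
\end{equation}
Write $E(s)=E(v;B_s(y))$, and let $h$ be the harmonic extension of $v|_{\p B_s(y)}$. It is
symmetric if $y\in P$. For almost every $s$ with $E'(s)\le2\varepsilon_1$, we may use
$\widehat h$ in \eqref{almost}. Since $|\nabla\widehat h|\le|\nabla h|/|h|$, the bounds
\eqref{harm} give
\[
E(s)\le\tfrac45\,sE'(s)+\kappa s^{3/2}.
\]
If $E'(s)>2\varepsilon_1$, the same inequality is trivial, provided that
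$\theta_v(y,s)\le\frac85\varepsilon_1$. So $s^{-5/4}E(s)+5\kappa s^{1/4}$ is nondecreasing
on every interval $[s_*,\rho]$ on which this proviso holds. On such an interval we get
\eqref{decay}, and in particular $\theta_v(y,s)\le\varepsilon_1$. By continuity, the
proviso never fails.

\step{Step 3. General centers.}
Let $y\in B_{r/2}(x)$ and $s\le r/8$. If $|y_3|\ge r/8$, apply \eqref{decay} to
$B_{r/8}(y)$. Otherwise apply it to $B_{r/4}(y',0)$. This bounds $\theta_v(y,s)$ for
$s\ge|y_3|$, because then $B_s(y)\subset B_{2s}(y',0)$. For $s<|y_3|$, apply it once more,
to $B_{|y_3|}(y)$. If $\varepsilon_0$ is small, we obtain
$\theta_v(y,s)\le C\eta(s/r)^{1/4}$ in all cases. Morrey's lemma finishes the proof.
\end{proof}

\section{Bubbling analysis at boojums}

\subsection{Compactness of rescaled maps}

\begin{lem}[\bf Compactness]\label{cpt}
Let $v_k$ be $\kappa_k$-minimizers with $\kappa_k\to0$ and $\sup_kE(v_k;B_1)<\infty$. Then a
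subsequence converges strongly in $H^1_{\rm loc}(B_1)$ to a $0$-minimizer.
\end{lem}
\begin{proof}
We may assume that $v_k\rightharpoonup v$ in $H^1$ and that
$|\nabla v_k|^2dx\rightharpoonup\mu$ as measures. Then $\mu\ge|\nabla v|^2dx$. Let $\Sigma$
be the set of points of $B_1$ in no neighborhood of which $v_k\to v$ uniformly. It is
symmetric and relatively closed.

\step{Step 1. Good spheres.}
By Lemma \ref{reg} and the Arzel\`a--Ascoli theorem,
$\mu(\overline{B_r(x)})\ge\varepsilon_0r/2$ for $x\in\Sigma$ and all small $r$. Let $\rho$ be
a point of differentiability of the monotone function $m(\rho)=\mu(B_\rho)$. Then
$\mu(\p B_\rho)=0$. If $\p B_\rho$ contains $J$ points of $\Sigma$, then
$J\varepsilon_0r/2\le m(\rho+2r)-m(\rho-2r)$ for small $r$. So $\Sigma\cap\p B_\rho$ is a
finite symmetric set $\{p_j\}$.

\step{Step 2. Gluing.}
Let $w\in H^1(B_1;\Sp)$ be symmetric and equal to $v$ outside a compact subset of $B_\rho$.
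Take $\delta$ so small that the balls $B_{2\delta}(p_j)$ are disjoint, and that $w=v$ on the
shell $A_\delta=\{\,||x|-\rho|\le2\delta\}\subset B_1$. Put $V=\bigcup_jB_\delta(p_j)$, and
choose $t<\delta$ such that the compact set $\{\rho-t\le|x|\le\rho\}\setminus V$ misses
$\Sigma$. Let $\zeta$ be a radial cutoff equal to $1$ on $B_{\rho-t}$ and to $0$ outside
$B_\rho$. For large $k$, the map
\[
w_k=\frac{\zeta w+(1-\zeta)v_k}{|\zeta w+(1-\zeta)v_k|}
\]
is well defined outside $V$, and
$\limsup_kE(w_k;A_\delta\setminus V)\le C\mu(A_\delta)$. By Fubini's theorem, there is
$r_k\in(\delta,2\delta)$ with
\[
r_k\sum_j\int_{\p B_{r_k}(p_j)}|\nabla_Tw_k|^2\le2E(w_k;A_\delta\setminus V).
\]
Redefine $w_k$ in each $B_{r_k}(p_j)$ as the homogeneous extension of its trace. The
resulting map is symmetric. It equals $w$ in $B_{\rho-2\delta}$ and $v_k$ outside
$B_{\rho+2\delta}$. By \eqref{almost},
\[
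\mu(B_\rho)\le\liminf_kE(v_k;B_{\rho+2\delta})\le E(w;B_\rho)+C\mu(A_\delta).
\]
Letting $\delta\to0$ gives $\mu(B_\rho)\le E(w;B_\rho)$. For $w=v$ this is strong
convergence in $B_\rho$, and for general $w$ it is the minimality of $v$. Finally, $\rho$
can be taken arbitrarily close to $1$.
\end{proof}

A \emph{minimizing cone} is a $0$-minimizer of the form $\omega(\widehat x)$. By scaling,
it is minimizing among symmetric maps in every ball $B_r$.

\begin{lem}[\bf Tangent maps]\label{tangent}
Minimizing cones are continuous away from $0$. If $v$ is a $\kappa$-minimizer, then every
sequence $\lambda_k\to0^+$ has a subsequence along which $v(\lambda_k\,\cdot)$ converges to
a minimizing cone, in $H^1_{\rm loc}(\R^3)$ and locally uniformly away from $0$. The map
$v$ is continuous in a punctured neighborhood of $0$. If it is singular at $0$, the cone
is not constant.
\end{lem}
\begin{proof}
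Let $v_\infty=\omega(\widehat x)$ be a minimizing cone and $x\ne0$. Then
$\theta_{v_\infty}(x,r)$ is bounded by a constant times the energy of $\omega$ on a cap of
radius $Cr/|x|$. It tends to $0$ with $r$, so Lemma \ref{reg} applies near $x$.

By Lemma \ref{mono}, $\theta_v(0,r)$ is bounded and $|x|^{-1}|\p_rv|^2$ is integrable near
$0$. So on each ball the maps $v(\lambda_k\,\cdot)$ have bounded energy, and their radial
derivatives tend to $0$ in $L^2$. By Lemma \ref{cpt}, a subsequence converges strongly to a
minimizing cone. The smallness of $\theta_{v_\infty}(x,r)$ passes to
$v(\lambda_k\,\cdot)$ for large $k$. By Lemma \ref{reg}, these maps are equicontinuous near
each $x\neq0$. This gives the uniform convergence. It also shows that no sequence of
singularities $x_k\ne0$ tends to $0$: take $\lambda_k=|x_k|$. If the cone is constant, the
same argument applies at $x=0$, and $v$ is continuous near $0$.
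\end{proof}

\subsection{Singularity structure}\label{structure}

Let $v=\omega(\widehat x)$ be a nonconstant minimizing cone. The first variation of its
energy vanishes on symmetric test fields by minimality, and on antisymmetric ones by
symmetry. So $\omega$ is a continuous weakly harmonic map. Replacing $\omega$ by
$\omega^\star$ if necessary, we may assume by (F3) that it is a rational map of degree
$d\ge1$, with energy $8\pi d$.

By a \emph{stereographic coordinate} we mean the standard one composed with any rotation of
$\Sp$. For a point $p$ of the equator $\Sp\cap P$, let $f_p$ be the composition of $\omega$
with a stereographic coordinate whose pole is $p$. Put
\[
\tau_p:=\log|f_p|=\operatorname{artanh}(p\cdot\omega).
\]

\begin{lem}[\bf Degree inequality]\label{keylem}
For every $p$ on the equator and every $t_0\in\R$,
\begin{equation}\label{key}
d\le\frac{\pi^2}{4\sqrt2}\fint_{\Sp}\cosh\frac{\tau_p+t_0}{2}.
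\end{equation}
\end{lem}
\begin{proof}
Let $\omega_t:\Sp\to\Sp$ be the map with coordinate $\e^tf_p$. It is symmetric because
$p\in P$, and it has energy $8\pi d$. It tends to $\pm p$ almost everywhere as
$t\to\pm\infty$, and $|\p_t\omega_t|=\sech(\tau_p+t)$. Put
$\sigma(t)=\|\p_t\omega_t\|_{L^2(\Sp)}$ and $\mathcal L=\int_0^\infty\sigma$.

We claim that $\mathcal L^2\ge8\pi d$. Suppose that $\mathcal L<\infty$, and let
$\gamma:[0,\mathcal L]\to L^2(\Sp)$ be the arclength parametrization of the path
$(\omega_t)_{t\ge0}$. For $0<\rho<1$, define $w=p$ on $B_\rho$ and
\[
w(r\,\cdot)=\gamma\Big(\mathcal L\,\frac{r^{-1}-1}{\rho^{-1}-1}\Big)\quad\text{on }\Sp,
\qquad\rho<r\le1.
\]
This is a symmetric competitor for $v$ in $B_1$. Hence
\[
8\pi d\le E(w;B_1)=8\pi d\,(1-\rho)+\frac{\mathcal L^2\rho}{1-\rho}.
\]
Letting $\rho\to0$ proves the claim. The same bound holds for $\int_{-\infty}^0\sigma$.
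Adding the two and applying the Cauchy--Schwarz inequality, we get
\[
32\pi d\le\Big(\int_\R\sigma\Big)^2
\le\int_\R\sech\frac{t-t_0}2\,dt\;
\int_{\Sp}\int_\R\sech^2(\tau_p+t)\cosh\frac{t-t_0}2\,dt.
\]
The first factor is $2\pi$. Since $\int_\R\sech^2(t)\,\e^{\pm t/2}\,dt=\pi/\sqrt2$, the inner
integral in the second factor is $\frac\pi{\sqrt2}\cosh\frac{\tau_p+t_0}2$. This is
\eqref{key}.
\end{proof}

\begin{lem}\label{two}
The degree satisfies $d\le2$.
\end{lem}
\begin{proof}
Average \eqref{key} over $p$, with $t_0=0$. At a fixed point of $\Sp$ we have
$p\cdot\omega=|\omega'|\cos\phi$, where $\phi$ is uniformly distributed. The function
$\cosh(\frac12\operatorname{artanh}s)$ increases with $|s|$. So the average of
$\cosh(\tau_p/2)$ is largest when $|\omega'|=1$, and then it equals
$\frac1\pi\int_0^\pi\sqrt{\cot(\phi/2)}\,d\phi=\sqrt2$. Thus $d\le\pi^2/4<3$.
\end{proof}

Let $\mathfrak m=|\nabla\omega|^2\,dA$ be the energy measure of $\omega$.

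\begin{lem}[\bf Moving the center]\label{balance}
Let $z$ be a stereographic coordinate and $\rho>0$. If $\mathfrak m$ is invariant under
$z\mapsto\rho^2/z$ or under $z\mapsto\rho^2/\bar z$, then $\rho=1$.
\end{lem}
\begin{proof}
Let $p\in P$, and let $\zeta$ be a cutoff on $[0,1)$ equal to $1$ near $0$. Composing $v$
with $x\mapsto x+t\zeta(|x|)p$ preserves the symmetry. Since $\p_rv=0$, the vanishing of the
first variation reads
\[
0=\int_{B_1}|\nabla v|^2\,\zeta'(|x|)\,\widehat x\cdot p=-\int_{\Sp}x\cdot p\,d\mathfrak m.
\]
Also $\int x_3\,d\mathfrak m=0$ by symmetry. So every linear function has zero integral
against $\mathfrak m$. One such function is $\tanh\log|z|$. By the assumed invariance,
\[
\int_{\Sp}\Big[\tanh\log|z|+\tanh\big(2\log\rho-\log|z|\big)\Big]\,d\mathfrak m=0.
\]
The integrand has the sign of $\log\rho$ almost everywhere. Hence $\rho=1$.
\end{proof}

\begin{lem}\label{one}
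The degree satisfies $d=1$.
\end{lem}
\begin{proof}
Suppose that $d=2$. Then $\omega$ has two critical points, and it is invariant under the
M\"obius involution that fixes them. Choose a stereographic coordinate in which they are
$\pm\rho$. The involution is $z\mapsto\rho^2/z$, so $\rho=1$ by Lemma \ref{balance}. The
critical points are therefore antipodal. Choose a new coordinate $z$ in which they are $0$
and $\infty$. Then $\omega$ is a M\"obius function of $z^2$.

Pick $p$ on the equator orthogonal to $\omega(0)-\omega(\infty)$. Then
$|f_p(0)|=|f_p(\infty)|$. This common value is neither $0$ nor $\infty$, because
$\omega(0)\ne\omega(\infty)$. So, for some $C_1\neq0$ and a new $\rho>0$,
\[
f_p=C_1\,\frac{z^2-\alpha_1^2}{z^2-\alpha_2^2},\qquad|\alpha_1|=|\alpha_2|=\rho.
\]
The conformal reflection $z\mapsto\rho^2/\bar z$ preserves $|f_p|$. It therefore preserves
$\mathfrak m=8\big|\nabla|f_p|\big|^2(1+|f_p|^2)^{-2}dA$, and again $\rho=1$.

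Let $q_j\in\Sp$ have coordinate $\alpha_j$. Then $-q_j$ has coordinate $-\alpha_j$, and the
formula for the chordal distance gives
$|x\times q_j|=\frac12|x-q_j||x+q_j|=|z^2-\alpha_j^2|/(1+|z|^2)$. With $t_0=-\log|C_1|$ we
obtain $\e^{\tau_p+t_0}=|x\times q_1|/|x\times q_2|$. For a unit vector $q$, the means of
$|x\times q|$ and $|x\times q|^{-1}$ over $\Sp$ are $\pi/4$ and $\pi/2$. By the
Cauchy--Schwarz inequality,
\[
\fint_{\Sp}\e^{\pm(\tau_p+t_0)/2}\le\sqrt{\frac\pi4\cdot\frac\pi2}=\frac\pi{2\sqrt2}.
\]
Now \eqref{key} gives $2\le\pi^3/16$. This is false, since $\pi^3<32$.
\end{proof}

\begin{prop}\label{class}
Every nonconstant minimizing cone is $A\widehat x$, where
$A=\operatorname{diag}(A',\epsilon)$ with $A'\in\mathrm O(2)$ and $\epsilon=\pm1$.
\end{prop}
\begin{proof}
By Lemma \ref{one}, $\omega$ is a M\"obius map. By the singular value decomposition, it is
$z\mapsto z/\rho$ in suitable stereographic coordinates on the domain and the target. Then
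$\mathfrak m$ is invariant under $z\mapsto\rho^2/\bar z$. So $\rho=1$, and $\omega$ is a
rotation. Undoing the possible replacement of $\omega$ by $\omega^\star$, we get an
orthogonal map that commutes with $x\mapsto x^\star$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Item (4)]
Let $v$ be the representative of $u^*$ at $z_*$, with $\Phi$ and $R$ as at the end of
Section \ref{flat}. Since $R(0)=\mathbf I$, the maps $v$ and $u^*\circ\Phi$ have the same
tangent maps. By Lemma \ref{tangent} and Proposition \ref{class}, these exist and have the
form $A\widehat x$. The continuous function
\[
I_v(r):=\fint_{B_r^+}v_3
\]
can accumulate only at $\pm\frac12$ as $r\to0$. So it converges, and
$\epsilon=2I_v(0^+)$. The number $\det A'$ is the winding number of $(v_1,v_2)$ on small
circles in $P$, that is, the index at $z_*$ of the tangent field $u^*|_{\p\Omega}$. Thus
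$\epsilon$ and $\det A'$ are the same for all tangent maps.

If $\det A'=1$, take $\varphi=\Phi^{-1}$. Otherwise, follow $\Phi^{-1}$ by the reflection
$x_2\mapsto-x_2$. In either case the new matrix $A'$ lies in $\mathrm{SO}(2)$. Then $A$ is
$\epsilon$ times the rotation $\operatorname{diag}(\epsilon A',1)$.
\end{proof}

\begin{rmk}
As in the statement in \cite{TY26}, the map $\varphi$ is not required to preserve
orientation. The proof shows that it reverses orientation exactly at boojums of index $-1$.
\end{rmk}

\begin{proof}[Proof of Item (3)]
The singular set is compact. It has no accumulation point in $\Omega$ by (F2), and none on
$\p\Omega$ by Lemma \ref{tangent}. So it is finite. Each boojum has index $\pm1$, and the
indices add up to $2$ by the Poincar\'e--Hopf theorem. Hence the number of boojums is even
and positive.

It remains to prove \eqref{parity}. At each boojum remove a half ball $\Phi(B_r^+)$ that
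contains no interior singularity, chosen so that $v$ is uniformly close to a tangent map
$A\widehat x$ on $\p B_r$. Call the remaining domain $\Omega'$. By (F2),
$N\equiv\deg(u^*|_{\p\Omega'})\pmod 2$. Extend $n$ to the new hemispheres by $Re_3$.
Flattening the hemispheres deforms this field to the Gauss map of $\p\Omega$, so its degree
is odd.

Modulo $2$, the sum of the degrees of two maps into $\Sp$ is the intersection number of
their graphs. On $\p\Omega$ we have $u^*\perp n$, so the graphs of $u^*$ and $n$ do not meet
there. On a hemisphere they meet where $v=e_3$. Since $v$ is close to $A\widehat x$, that
hemisphere contributes $1$ if $\epsilon=1$, and $0$ if $\epsilon=-1$. Therefore
$N+1\equiv N_{\rm in}\pmod 2$.
\end{proof}

\appendix
\section{A minimizer with an odd number of interior singularities}

By Item (3), it suffices to find a minimizer whose boojums all have the same type, inward
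or outward. Then $N_{\rm in}$ is even, and $N$ is odd. We achieve this by cutting fine
grooves into the wall of a long capsule. That grooves align a director was observed by
Berreman \cite{B72}; see \cite{CTZ21} for a homogenization theory of rough walls.

We need two further local facts about maps that minimize $E$ for their own trace
\cite{SU82,SU83}.
\begin{itemize}
\item[(F4)] Such a map is smooth near any boundary point near which the boundary and the
trace are smooth.
\item[(F5)] If its normalized energy on a ball is small, then on a smaller concentric ball
it satisfies a uniform H\"older bound and has small oscillation. This holds for interior
balls, and for balls centered on a smooth piece of boundary with constant trace. In the
interior, the oscillation is at most a constant times the square root of the normalized
energy.
\end{itemize}
We also need the type of a boojum to be stable. The argument is in the spirit of
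\cite{AL88}.

\begin{lem}\label{stable}
Let $v_k$ and $v$ be $\kappa$-minimizers with $\kappa\le\varepsilon_0/2$. Suppose that
$v_k\to v$ in $H^1_{\rm loc}(B_1)$ and that each $v_k$ is singular at $0$. Then $v$ is
singular at $0$, and $I_{v_k}(0^+)=I_v(0^+)$ for large $k$.
\end{lem}
\begin{proof}
By Lemma \ref{reg}, $\theta_{v_k}(0,r)\ge\varepsilon_0/2$ for all $r$. The same then holds
for $v$. So the tangent maps of $v$ are not constant, and $v$ is singular at $0$. By
Proposition \ref{class}, $\theta(0,0^+)=8\pi$ for $v$ and for every $v_k$.

Suppose that the signs differ along a subsequence. Choose $r_k\to0$ so slowly that
$\theta_{v_k}(0,2r_k)\to8\pi$ and $I_{v_k}(r_k)\to I_v(0^+)$. Then $I_{v_k}(t_k)=0$ for some
$t_k\in(0,r_k)$, and $M_{v_k}(2r_k)-M_{v_k}(0^+)\to0$. By Lemmas \ref{mono} and \ref{cpt}, a
subsequence of $v_k(2t_k\,\cdot)$ converges to a minimizing cone with $\theta=8\pi$ and
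$I=0$. This contradicts Proposition \ref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Omega$ be a smooth convex solid of revolution, made of the cylinder
$\{|x'|<1,\ |x_3|\le\ell\}$ and two caps of fixed shape. Each cap ends in a horizontal disc
of radius $\frac12$, whose center we call a pole. Let $g$ be a smooth unit tangent field on
$\p\Omega$ minus the poles, chosen as follows. Where $|x_3|\ge1$, it follows the meridians
away from the nearer pole. Where $|x_3|\le1$, it turns from $e_3$ to $-e_3$ through the
azimuthal direction. Put $g^\perp=n\times g$ and $\Gamma=\p\Omega\cap\{|x'|\ge\frac14\}$.

By the flow box theorem, $\Gamma$ is covered by finitely many small discs in $\p\Omega$,
away from the poles, which carry smooth functions $\vartheta_j$ with
$\nabla\vartheta_j=b_jg^\perp$ and $b_j>0$. Choose smooth functions $\chi_j$ supported in
these discs such that $\chi:=\frac12\sum_j\chi_j^2b_j^3$ is positive on $\Gamma$. On
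$H^1_T(\Omega)$, consider
\[
F_\Lambda(u):=E(u)+\Lambda\int_{\p\Omega}\chi\,\big(1-(u\cdot g)^2\big).
\]
The penalty is $O(\Lambda r^2)$ on a ball of radius $r$. So in small charts the minimizers
of $F_\Lambda$ are represented by $\kappa$-minimizers, and their boojums have a type.

\step{Part 1. For suitable $\ell$ and $\Lambda$, the boojums of any minimizer of
$F_\Lambda$ all have the same type.}

\step{Part 1.1. The limit $\Lambda\to\infty$.}
There is a map with trace $g$ whose energy is bounded independently of $\ell$. Indeed, take
$\pm e_3$ in the two straight parts $1\le|x_3|\le\ell$, and $\widehat{x-p}$ in a small half
ball at each pole $p$. The three remaining pieces are bi-Lipschitz to balls and have
Lipschitz boundary values, so they can be filled by homogeneous extension.

Let $u_k$ minimize $F_{\Lambda_k}$, where $\Lambda_k\to\infty$. It suffices to prove the
claim of Part 1 for large $k$ along a subsequence. By lower semicontinuity, a subsequence
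converges strongly to a map $u_\infty$ that minimizes $E$ among the maps with zero penalty,
and the penalties tend to $0$. An $H^{1/2}$ function with values $\pm1$ on a connected open
set is constant. So, after changing the signs of all the maps if necessary, $u_\infty=g$ on
a neighborhood of $\Gamma$ in $\p\Omega$. By (F4), $u_\infty$ is smooth near $\Gamma$.

Each straight part contains a piece of length $2$ on which $u_\infty$ has energy
$O(1/\ell)$. Let $S_-$ and $S_+$ be the middle cross sections of the lower and the upper
piece. By (F5), we can fix $\ell$ so large that $u_\infty$ is smooth near $S_\pm$ and
$\mp u_{\infty,3}\ge\frac12$ on $S_\pm$.

\step{Part 1.2. Control near $\Gamma$.}
Extend the frame $(g,g^\perp,n)$ so that it is constant along normals. For $z\in\Gamma$, let
$v$ be the representative of $u_k$ at $z$ in this frame, with $\lambda$ small and
independent of $z$ and $k$. The penalty becomes an integral of $v_2^2$ over $P$, with a
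weight that varies by a factor $1+O(r)$ on $B_r$. Put
\[
G(r):=E(v;B_r)+\Lambda'\int_{P\cap B_r}v_2^2,\qquad\Lambda':=2\lambda\chi(z)\Lambda_k.
\]
The value of this functional on the homogeneous extension of $v|_{\p B_r}$ is at most
$rG'(r)$. So the proofs of Lemmas \ref{gauge} and \ref{mono} show that
$\e^{2\kappa\sqrt r}(1+G(r)/r)$ is nondecreasing, with $\kappa$ independent of $z$ and $k$.
Let $\varepsilon>0$ be small. Since $u_\infty$ is smooth near $\Gamma$ and the penalties
tend to $0$, there is $r_0\le\varepsilon$ such that, for large $k$ and all $z\in\Gamma$,
\[
G(r)\le\varepsilon r\qquad\text{for }r\le r_0.
\]

Let $0\le t\le r_0/8$ and $r=\max\{8t,\sqrt\varepsilon/\Lambda'\}$. The mean of $v_2^2$ on
$P\cap B_r$ is at most $\sqrt\varepsilon$, and $v_3=0$ there. By the trace and Poincar\'e
inequalities, the mean $\bar v$ of $v$ on $B_r^+$ satisfies
$|\bar v_2|+|\bar v_3|\le C\varepsilon^{1/4}$. Moreover, $v$ is continuous near $te_3$ and
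$|v(te_3)-\bar v|\le C\varepsilon^{1/4}$. If $r=8t$, this follows from (F5) in $B_t(te_3)$
and Poincar\'e's inequality. Otherwise $\Lambda'r=\sqrt\varepsilon$, so $v(r\,\cdot)$ is a
$C\sqrt\varepsilon$-minimizer, and it follows from Lemma \ref{reg}.

Fix $\varepsilon$ small. For large $k$, the map $u_k$ is then continuous and satisfies
$|u_k\cdot g|\ge\frac12$ in a fixed collar over $\Gamma$. The collar is connected and
$u_k\to u_\infty$, so $u_k\cdot g\ge\frac12$ there. In particular, all boojums of $u_k$ lie
in the two horizontal discs.

\step{Part 1.3. Folding.}
Outside the collar, $u_k\to u_\infty$ uniformly near $S_-$ by (F5). Hence $u_{k,3}>0$ on
$S_-$. Let $\Omega_-$ be the part of $\Omega$ below $S_-$. On the bottom disc, $u_{k,3}=0$.
On the rest of the wall of $\Omega_-$ we have $u_{k,3}=(u_k\cdot g)\,g_3\ge0$, because
$g^\perp$ is horizontal there. So replacing $u_{k,3}$ by $|u_{k,3}|$ in $\Omega_-$ changes
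neither the trace nor the energy, and it produces another minimizer.

By (F2), $|u_{k,3}|$ is therefore a smooth solution of $\Delta y+|\nabla u_k|^2y=0$ in
$\Omega_-$ minus a discrete set. By the strong maximum principle it does not vanish there,
and so $u_{k,3}>0$. Thus the boojums on the bottom disc are inward. In the same way,
$u_{k,3}<0$ above $S_+$, and the boojums on the top disc are inward. This proves Part 1.

\step{Part 2. Grooves produce the penalty.}
Fix such a $\Lambda$, absorb it into the $\chi_j$, and write $F$ for the functional. Extend
all boundary data to a thin collar of $\p\Omega$, constant along normals. Let $\zeta(\dd)$ be
a cutoff supported in the collar and equal to $1$ near $\p\Omega$. For small $\delta>0$, put
$\delta_j=\delta^j$ and
\[
h=\zeta\sum_j\delta_j^{3/2}\chi_j\sin\frac{\vartheta_j}{\delta_j},\qquad
\Psi(x)=x+h(x)n(x),\qquad\Omega_\delta=\Psi(\Omega).
\]
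Then $\Psi$ is bounded in $C^{1,1/2}$ and $D\Psi=\mathbf I+O(\sqrt\delta)$. So
$\Omega_\delta$ is smooth and diffeomorphic to a ball. Define also $\phi=\sum_j\phi_j$ and
$\xi=(\mathbf I+h\,Dn)^{-1}(\phi g^\perp+\eta)$, where
\[
\phi_j=\zeta\,\delta_j^{1/2}\chi_jb_j\operatorname{Re}\e^{(i\vartheta_j-b_j\dd)/\delta_j},
\qquad
\eta=\zeta\sum_j\delta_j^{3/2}\sin\frac{\vartheta_j}{\delta_j}\,\nabla\chi_j.
\]
On $\p\Omega$ we have $\nabla h=\phi g^\perp+\eta$. So for $x\in\p\Omega$, the vector
$n-\xi$ is normal to $\p\Omega_\delta$ at $\Psi(x)$. Let $R_\delta$ be the smallest rotation
that takes $n$ to $\widehat{n-\xi}$, with $R_\delta=\mathbf I$ outside the collar. Then
$w\mapsto u=(R_\delta w)\circ\Psi^{-1}$ is a bijection from $H^1_T(\Omega)$ to
$H^1_T(\Omega_\delta)$. We claim that
\begin{equation}\label{homog}
|E(u;\Omega_\delta)-F(w)|\le C\sqrt\delta\,\big(1+E(w)\big).
\end{equation}

The gradient of $i\vartheta_j-b_j\dd$ is $b_j(ig^\perp-n)+O(\dd)$, and its complex square is
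$O(\dd)$. Hence, for some $c_0>0$,
\begin{equation}\label{layer}
|\nabla\phi_j|^2=\delta_j^{-1}\chi_j^2b_j^4\,\e^{-2b_j\dd/\delta_j}+O(\e^{-c_0\dd/\delta_j}),
\qquad|\Delta\phi_j|\le C\delta_j^{-1/2}\e^{-c_0\dd/\delta_j}.
\end{equation}
It follows that $E(\phi;B_r(y)\cap\Omega)\le Cr^2$ for every ball, and that
\begin{equation}\label{small}
\|\nabla\phi\|_{L^1}+\|\dd\,\nabla\phi\|_{L^\infty}+\|\dd\,\Delta\phi\|_{L^\infty}
+\sum_{j\ne l}\int|\nabla\phi_j||\nabla\phi_l|\le C\sqrt\delta.
\end{equation}
The quantities $\phi$, $h$, $\eta$, $\nabla h$ and $\nabla\eta$ are all $O(\sqrt\delta)$.
Therefore
\[
R_\delta^\top\p_l(R_\delta w)=\p_lw+\p_l\phi\;g\times w+O(\sqrt\delta)\,(1+|\nabla\phi|).
\]
So, up to the error allowed in \eqref{homog},
\[
E(u;\Omega_\delta)=E(w)+\int|\nabla\phi|^2\big(1-(w\cdot g)^2\big)
+2\sum_l\int\p_l\phi\;(g\times w)\cdot\p_lw.
\]
In the middle term we may replace $w$ by its trace, extended along normals. By Hardy's
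inequality and \eqref{small}, this costs at most $C\sqrt\delta\,\|\nabla w\|_{L^2}$.
Integrating \eqref{layer} along normals then gives the penalty
$\int_{\p\Omega}\chi(1-(w\cdot g)^2)$, up to $O(\sqrt\delta)$.

For the last term, put $\alpha=w\cdot g^\perp$ and $\beta=w\cdot n$. Then
$(g\times w)\cdot\p_lw=\p_l(\alpha\beta)-2\beta\,\p_l\alpha+O(1)$, and $\beta=0$ on
$\p\Omega$. Integrating the first summand by parts, we bound this term by
\[
C\int\Big(\dd\,|\Delta\phi|+\dd\,|\nabla\phi||\nabla\alpha|\Big)\frac{|\beta|}{\dd}
+C\|\nabla\phi\|_{L^1}.
\]
By Hardy's inequality and \eqref{small}, this is at most $C\sqrt\delta\,(1+E(w))$. This
proves \eqref{homog}.

\step{Part 3. Conclusion.}
Let $u_\delta$ minimize $E$ over $H^1_T(\Omega_\delta)$. By \eqref{homog}, the corresponding
maps $w_\delta$ form a minimizing sequence for $F$. Along a subsequence, they converge
strongly in $H^1$ to a minimizer $w$ of $F$.

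Suppose that $\Psi(z_\delta)$ is a boojum of $u_\delta$ and that $z_\delta\to z$. As a chart
at $\Psi(z_\delta)$, take the composition of $\Psi$ with the chart of $\Omega$ at
$z_\delta$. Precompose it with the upper triangular matrix, close to $\mathbf I$, that makes
its derivative at $0$ equal to $\lambda$ times an orthogonal matrix. As a frame, take
$R_\delta$ times the frame of $\Omega$. The bounds in Part 2 give \eqref{chart} with
$K\le C\sqrt\lambda$, uniformly in $\delta$. So for small fixed $\lambda$, the
representatives of $u_\delta$ are $\kappa$-minimizers with $\kappa\le\varepsilon_0/2$.

These representatives are the maps $w_\delta$, read in charts and frames of $\Omega$ that
converge to those at $z$. They therefore converge strongly to the representative of $w$ at
$z$. By Lemma \ref{stable}, $z$ is a boojum of $w$, and $\Psi(z_\delta)$ eventually has the
same type as $z$. By Part 1, this type does not depend on $z$. Hence, for small $\delta$ in
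the subsequence, all boojums of $u_\delta$ have the same type. By Item (3) of Theorem
\ref{main}, the map $u_\delta$ has an odd number of interior singularities.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL88} F.~J. Almgren and E.~H. Lieb, Singularities of energy minimizing maps from
the ball to the sphere: examples, counterexamples, and bounds, \emph{Ann. of Math.} 128
(1988).
\bibitem{BZ11} J.~M. Ball and A. Zarnescu, Orientability and energy minimization in liquid
crystal models, \emph{Arch. Ration. Mech. Anal.} 202 (2011).
\bibitem{B72} D.~W. Berreman, Solid surface shape and the alignment of an adjacent nematic
liquid crystal, \emph{Phys. Rev. Lett.} 28 (1972).
\bibitem{BCL86} H. Brezis, J.-M. Coron and E.~H. Lieb, Harmonic maps with defects,
\emph{Comm. Math. Phys.} 107 (1986).
\bibitem{BN96} H. Brezis and L. Nirenberg, Degree theory and BMO, Part II: compact
manifolds with boundaries, \emph{Selecta Math.} 2 (1996).
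\bibitem{BCS25} L. Bronsard, A. Colinet and D. Stantejsky, Minimizing harmonic maps on the
unit ball with tangential anchoring, arXiv:2501.11565.
\bibitem{CTZ21} R.-D. Ceuca, J.~M. Taylor and A. Zarnescu, Effective surface energies in
nematic liquid crystals as homogenised rugosity effects, arXiv:2108.11133.
\bibitem{DZ16} S. Day and A. Zarnescu, Sphere-valued harmonic maps with surface energy and
the $K_{13}$ problem, arXiv:1607.01243.
\bibitem{DLS11} C. De Lellis and E. Spadaro, $Q$-valued functions revisited,
\emph{Mem. Amer. Math. Soc.} 211 (2011).
\bibitem{DS89} F. Duzaar and K. Steffen, A partial regularity theorem for harmonic maps at
a free boundary, \emph{Asymptotic Anal.} 2 (1989).
\bibitem{EW76} J. Eells and J.~C. Wood, Restrictions on harmonic maps of surfaces,
\emph{Topology} 15 (1976).
\bibitem{FG05} J.-B. Fournier and P. Galatola, Modeling planar degenerate wetting and
anchoring in nematic liquid crystals, \emph{Europhys. Lett.} 72 (2005).
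\bibitem{GGZ26} M. Gianocca, A. Guerra and D. Ziener, Minimizing tangent maps into complex
projective space, arXiv:2610.13214.
\bibitem{HL87} R. Hardt and F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient,
\emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{HL89} R. Hardt and F.-H. Lin, Partially constrained boundary conditions with
energy minimizing mappings, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{L99} F.-H. Lin, Gradient estimates and blow-up analysis for stationary harmonic
maps, \emph{Ann. of Math.} 149 (1999).
\bibitem{M10} A. Majumdar, Equilibrium order parameters of nematic liquid crystals in the
Landau--de Gennes theory, \emph{European J. Appl. Math.} 21 (2010).
\bibitem{MP19} V. Millot and M. Pegon, Minimizing $1/2$-harmonic maps into spheres,
arXiv:1901.05790.
\bibitem{S06} C. Scheven, Variational harmonic maps with general boundary conditions:
boundary regularity, \emph{Calc. Var. Partial Differential Equations} 25 (2006).
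\bibitem{SU82} R. Schoen and K. Uhlenbeck, A regularity theory for harmonic maps,
\emph{J. Differential Geom.} 17 (1982).
\bibitem{SU83} R. Schoen and K. Uhlenbeck, Boundary regularity and the Dirichlet problem
for harmonic maps, \emph{J. Differential Geom.} 18 (1983).
\bibitem{TY26} H.~M. Tai and Y. Yu, Planar degenerate anchoring in Landau--de Gennes
energy, arXiv:2602.17233.
\bibitem{VL83} G.~E. Volovik and O.~D. Lavrentovich, Topological dynamics of defects:
boojums in nematic drops, \emph{Sov. Phys. JETP} 58 (1983).
\end{thebibliography}

\end{document}
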